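\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oG}{\overline G}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\slf}{\sigma_{lF}}

\title[Lower semi-Fredholm spectrum]{The lower semi-Fredholm spectrum of
weighted composition operators on spaces of differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset\R^n$ be a bounded quasiconvex domain, let $\ph$ be a
diffeomorphism of class $C^m$ of $\oG$, and let $M$ be an invertible matrix
function of class $C^m$. For the operator $Tf=M\cdot(f\circ\ph)$ on
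$C^m(\oG,\C^d)$, we determine all $\lambda$ for which the range of $T-\lambda$
has finite codimension, with no assumption on the periodic points. In
particular, if $d=1$ and the non-periodic points are dense, then the lower
semi-Fredholm spectrum is a union of explicit annuli, one for each orbit of
$\ph$. This solves a problem of Kitover. In the same case we describe the
range of $T-\lambda$ outside this spectrum and, as a consequence, the
surjectivity spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a weighted composition operator $Tf=M\cdot(f\circ\ph)$
reflects the dynamics of $\ph$. A classical instance is due to Mather
(\cite{Mt}): a diffeomorphism is Anosov exactly when the operator it induces
on continuous vector fields has no spectrum on the unit circle. On spaces of
continuous or integrable functions there is by now a detailed theory of such
operators (\cite{An, CL}). An important part in it is played by the vectors
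with a bounded orbit under the associated cocycle, which go back to Ma\~n\'e
(\cite{Mn}).

Less is known for spaces of differentiable functions. Kitover described the
essential spectra of invertible weighted composition operators on spaces of
smooth functions on an interval, and asked for the corresponding description
in several variables (\cite[\S5]{K1}). In the recent paper \cite{K2}, where
earlier work of Antonevich and of Belitskii and Bykov is also reviewed, he
answers a large part of this question. Assuming that the non-periodic points
are dense, he proves that the Fredholm, Weyl and Browder spectra of $T$ on
$C^1(\oG)$ are one and the same annulus. He also proves that the upper
semi-Fredholm spectrum is the approximate point spectrum of the operator
\[
({\mathbf L}w)(x)=M(x)D\ph(x)^{\top}w(\ph(x))
\]
on continuous vector fields, and he extends these results to $C^m(\oG)$.

There remains the \emph{lower semi-Fredholm spectrum} $\slf(T)$, that is, the
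set of those $\lambda$ for which the range of $T-\lambda$ has infinite
codimension. In \cite{K2} certain annuli attached to periodic points are shown
to lie in $\slf(T)$, and $\slf(T)$ is computed for north--south maps when the
eigenvalues at each of the two fixed points have equal moduli. Its complete
description is posed there as the main open problem (\cite[\S1.4 and
\S10]{K2}). It is left open even for general north--south maps, and so is the
question whether $\slf(T)$ is rotation invariant. The difficulty is that $T$
behaves like the restriction of ${\mathbf L}$ to gradients, and a solution of
$({\mathbf L}-\lambda)w=\nabla g$ need not be a gradient.

The purpose of this paper is to solve this problem. Write
$\gamma(B):=\|B^{-1}\|^{-1}$ for the least singular value of an invertible
matrix, and $T^kf=M_k\cdot(f\circ\ph_k)$ for $k\in\Z$. We shall see that, under
the hypotheses of \cite{K2}, a number $\lambda\ne0$ belongs to the lower
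semi-Fredholm spectrum of $T$ on $C^m(\oG)$ if and only if
\[
\sup_{k\in\Z}\,|\lambda|^{-k}\,|M_k(x)|\,\gamma(D\ph_k(x))^m<\infty
\]
for some $x\in\oG$. It follows that
\[
\slf(T)=\bigcup_{x\in\oG}\{\lambda:\rho_-(\omega(x))\le|\lambda|\le
\rho_+(\alpha(x))\},
\]
where $\rho_-$ and $\rho_+$ are extreme growth rates over the limit sets of
$x$. In fact we obtain a criterion for matrix weights, with no hypothesis on
the periodic points (Theorem~\ref{main}). Note that the condition above is
weaker than the existence of a tangent vector with bounded orbit. At a fixed
point with derivative $\operatorname{diag}(2,1/2)$ no nonzero vector has a
bounded orbit, whereas $\gamma(D\ph_k)=2^{-|k|}$. The least singular value is
detected by rapidly oscillating functionals, in place of point masses.

Some of our tools are borrowed. Approximate eigenvectors spread along a piece
of an orbit come from \cite{Mt}, and the compactness argument in
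Lemma~\ref{growth} is of the kind used in \cite{Mn}. Oscillating test
functions are a standard way of finding essential spectrum in hydrodynamics
(\cite{V, Sh}). For weighted shifts on $L^2$, the dependence of one-sided
invertibility on the direction of connecting orbits appears in \cite{AM}.

\medskip

Throughout the paper $n,m,d\ge1$, and $G\subset\R^n$ is a bounded domain. As
in \cite{K2}, we assume only that $G$ is \emph{quasiconvex}: any $x,y\in G$
can be joined in $G$ by a path of length at most $C_G|x-y|$. Neighborhoods,
interiors and supports are taken relative to $\oG$. We denote by
$X=C^m(\oG,\C^d)$ the space of those $f\in C^m(G,\C^d)$ whose derivatives up
to order $m$ extend continuously to $\oG$. If $[f]_j$ is the maximum over
$\oG$ of the norm of the $j$-linear map $D^jf(x)$, we put
\[
\|f\|':=\sum_{j<m}[f]_j,\qquad \|f\|:=\|f\|'+[f]_m .
\]
Elements of $\C^d$ are columns. The letter $u$ always stands for a row, and
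$u^*$ for its conjugate transpose. All vector norms are Euclidean.

We fix a bijection $\ph$ of $\oG$ such that $\ph$ and $\ph^{-1}$ are of class
$C^m$ on $\oG$, and a map $M:\oG\to GL_d(\C)$ of class $C^m$. We write $\ph_k$
for the $k$-th iterate of $\ph$, and $J_k:=D\ph_k$. The operator $T$ is
invertible on $X$, and the matrices $M_k$ defined above satisfy
$M_{k+l}(x)=M_k(x)M_l(\ph_k(x))$.

\section{Some preliminary results}

Integrating along paths and passing to the limit, we see that every $f$ of
class $C^1$ on $\oG$ satisfies
\begin{equation}\label{mv}
|f(x)-f(y)|\le C_G|x-y|\max\{|Df(z)|:z\in\oG,\ |z-x|\le C_G|x-y|\}
\end{equation}
for $x,y\in\oG$. Hence $f$ is differentiable relative to $\oG$ at every point,
and the chain rule holds on $\oG$ (see also \cite[\S2.1]{K2}). By \eqref{mv}
and the Arzel\`a--Ascoli theorem, the unit ball of $X$ is totally bounded for
$\|\cdot\|'$. The chain rule and the Leibniz rule give, for $k\in\Z$,
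\begin{equation}\label{top}
D^m(T^kf)(x)=M_k(x)\,D^mf(\ph_k(x))\bigl(J_k(x)\,\cdot\,,\dots,
J_k(x)\,\cdot\,\bigr)+(K_kf)(x),
\end{equation}
where $K_k$ is a linear map into the continuous fields of $m$-linear maps, and
\[
\|K_kf\|_\infty+\|T^kf\|'\le C_k\|f\|' .
\]
In particular $K_k$ is a compact operator on $X$.

The next result is a special case of a theorem of Hennion (\cite{H}).

\begin{theorem}\label{hen}
Let $Y$ be a closed subspace of $X$, and let $E:Y\to Y$ be a linear map such
that, for some constant $C$ and all $f\in Y$,
\[
[Ef]_m\le\tfrac12[f]_m+C\|f\|',\qquad \|Ef\|'\le C\|f\|' .
\]
Then the essential spectral radius of $E$ is at most $1/2$. In particular
$I-E$ is a Fredholm operator, and the spectrum of $E$ in $\{|z|\ge1\}$
consists of finitely many isolated eigenvalues of finite algebraic
multiplicity.
\end{theorem}

\begin{lemma}\label{sing}
Suppose that the range of $I-T$ has finite codimension. Then there exists
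$C_0$ such that
\[
\limsup_{t\to\infty}\|\Lambda_t\|\le
C_0\limsup_{t\to\infty}\|(I-T^*)\Lambda_t\|
\]
whenever $\Lambda_t\in X^*$ and $\Lambda_t(f)\to0$ for every $f\in X$.
\end{lemma}

\begin{proof}
Let $F$ be a finite-dimensional complement of the range. By the open mapping
theorem, each $f\in X$ can be written as $(I-T)g+h$, with $h\in F$ and
$\|g\|,\|h\|\le C_0\|f\|$. Thus
$\|\Lambda_t\|\le C_0(\|(I-T^*)\Lambda_t\|+\|\Lambda_t|_F\|)$, and the last
term tends to zero.
\end{proof}

\begin{definition}
A point $x\in\oG$ is \emph{locally periodic} if $\ph_p$ is the identity on a
neighborhood of $x$ for some $p\ge1$. The least such $p$ is denoted by $p(x)$.
We write $\Pi$ for the open invariant set of locally periodic points, and
$\Gamma:=\oG\setminus\Pi$.
\end{definition}

By Baire's theorem, $\Pi$ is empty if and only if the non-periodic points are
dense, or equivalently, if and only if the periodic points form a set of first
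category. This is hypothesis (Per) of \cite{K2}.

\begin{lemma}\label{per}
If $x\in\Pi$, then every neighborhood of $x$ contains a point of $G$ of least
period $p(x)$.
\end{lemma}

\begin{proof}
Put $p:=p(x)$, and let $W$ be an open neighborhood of $x$ on which $\ph_p$ is
the identity. The points of least period $p$ form an open subset of $W$, so it
suffices to see that this subset is nonempty. Otherwise $W$ is covered by the
fixed point sets of the maps $\ph_q$, where $q$ runs over the proper divisors
of $p$. These are finitely many closed sets, so $x$ lies in the closure of the
interior of one of them. For that $q$ we have $\ph_q(x)=x$ and $J_q(x)=I$.

We now use Bochner's averaging device. The map
$h:=(q/p)\sum_{0\le i<p/q}\ph_{iq}$ satisfies $h\circ\ph_q=h$ on $W$, and
$Dh(x)=I$. By \eqref{mv} applied to $h-\mathrm{id}$, it is injective near $x$.
So $\ph_q$ is the identity near $x$, against the minimality of $p$.
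\end{proof}

Replacing $M$ by $M/\lambda$ reduces the study of $T-\lambda$, for
$\lambda\neq0$, to that of $I-T$. Accordingly, in Sections 3 and 4 we deal
with $I-T$ only. For $x\in\oG$, a unit row $u$ and $k\in\Z$, we put
\[
b_k(x,u):=|uM_k(x)|\,\gamma(J_k(x))^m .
\]
Since $\gamma(BB')\ge\gamma(B)\gamma(B')$, for all $k,l\in\Z$ we have
\begin{equation}\label{super}
b_{k+l}(x,u)\ge b_k(x,u)\,b_l(\ph_k(x),u'),\qquad
u':=uM_k(x)/|uM_k(x)| .
\end{equation}
We shall consider the following two conditions.
\begin{itemize}
\item \textbf{Condition (B).} There exist $x\in\Gamma$ and a unit row $u$ such
that $\sup_{k\in\Z}b_k(x,u)<\infty$.
\item \textbf{Condition (P).} There exists $x\in\Pi$ such that $1$ is an
eigenvalue of $M_{p(x)}(x)$.
\end{itemize}

\section{Oscillating functionals: the obstructions}

Let $V$ be an open ball with $\overline V\subset G$, let $\xi\in\R^n$ be a
unit vector, and let $u$ be a unit row. Take $\psi,\eta\in C_c^\infty(V)$ such
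that $\psi\ge0$, $\int\psi=1$, $0\le\eta\le1$, and $\eta=1$ near the support
of $\psi$. For $t\ge1$ we define a functional on $X$ and a scalar function by
\[
\ell_t(f):=\int_V u\,D^mf(z)(\xi,\dots,\xi)\,\psi(z)\,
e^{-it\langle\xi,z\rangle}\,dz,\qquad
e_t(z):=(it)^{-m}\eta(z)e^{it\langle\xi,z\rangle}.
\]
Then $\ell_t(e_tw)=uw$ for $w\in\C^d$, and $\ell_t(f)=0$ if $f$ vanishes on
$V$. By the Riemann--Lebesgue lemma, $\ell_t(f)\to0$ for each $f\in X$. All
limits in this section are taken as $t\to\infty$.

The point of the next lemma is that $v$ may be chosen differently for each
$k$, while $\ell_t$ stays the same.

\begin{lemma}\label{osc}
Let $k\in\Z$, $w\in\C^d$, and $v\in\R^n$ with $\langle\xi,v\rangle=1$. Then
$\|T^{-k}(e_tw)\|'\to0$, and
\begin{align}
\limsup\|T^{*k}\ell_t\|&\le\sup_{z\in V}|uM_k(z)|\,|J_k(z)v|^m,\label{up}\\
\limsup\,[T^{-k}(e_tw)]_m&\le
\sup_{z\in V}|M_k(z)^{-1}w|\,|J_k(z)^{-\top}\xi|^m.\label{low}
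\end{align}
\end{lemma}

\begin{proof}
Define $\ell_t^v$ as $\ell_t$, but with $(v,\dots,v)$ in place of
$(\xi,\dots,\xi)$, and with the same exponential. The vector $a:=v-\xi$ is
orthogonal to $\xi$. By multilinearity, $\ell_t^v(f)-\ell_t(f)$ is a finite
sum of integrals $\int(\partial_ag)\psi e^{-it\langle\xi,z\rangle}dz$, where
each $g$ is a directional derivative of $uf$ of order $m-1$. The exponential
is constant in the direction $a$. So, integrating by parts first along $a$ and
then along $\xi$,
\[
\int(\partial_ag)\,\psi\,e^{-it\langle\xi,z\rangle}dz
=-\int g\,(\partial_a\psi)\,e^{-it\langle\xi,z\rangle}dz
=-\frac1{it}\int\partial_\xi(g\,\partial_a\psi)\,
e^{-it\langle\xi,z\rangle}dz .
\]
Hence $\|\ell_t^v-\ell_t\|=O(1/t)$, and it is enough to prove \eqref{up} for
$\ell_t^v$.

Insert \eqref{top} in $\ell_t^v(T^kf)$. The contribution of the first term is
at most $[f]_m$ times the right-hand side of \eqref{up}. The contribution of
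$K_kf$ tends to zero uniformly for $\|f\|\le1$, because $K_k$ is compact and
the Riemann--Lebesgue lemma holds uniformly on compact subsets of $L^1$. This
proves \eqref{up}.

On the other hand, $\|e_tw\|'=O(1/t)$ and, uniformly for unit vectors $v_j$,
\[
D^m(e_tw)(z)(v_1,\dots,v_m)=\eta(z)e^{it\langle\xi,z\rangle}
\langle\xi,v_1\rangle\cdots\langle\xi,v_m\rangle\,w+O(1/t).
\]
Also $M_{-k}(\ph_k(z))=M_k(z)^{-1}$ and $J_{-k}(\ph_k(z))=J_k(z)^{-1}$. The
remaining assertions now follow from \eqref{top}, applied to $T^{-k}$ at the
point $\ph_k(z)$.
\end{proof}

\begin{lemma}\label{dir}
Let $(B_k)_{k\in\Z}$ be invertible real $n\times n$ matrices. Then there exist
a unit vector $\xi$ and a constant $C$ such that
\[
|B_k^{-\top}\xi|^{-1}\le C(1+k^2)\,\gamma(B_k)\qquad(k\in\Z).
\]
\end{lemma}

\begin{proof}
Take unit vectors $a_k,a_k'$ with $B_k^{-1}a_k'=\|B_k^{-1}\|a_k$. For every
$\xi$,
\[
|B_k^{-\top}\xi|\ge|\langle\xi,B_k^{-1}a_k'\rangle|
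=|\langle\xi,a_k\rangle|/\gamma(B_k).
\]
The part of the unit ball where $|\langle\xi,a_k\rangle|<c/(1+k^2)$ has
measure at most $C_nc/(1+k^2)$. For small $c>0$ these parts do not cover the
ball. We take a point outside all of them and normalize it.
\end{proof}

\begin{prop}\label{nec}
If Condition {\rm(B)} or Condition {\rm(P)} holds, then the range of $I-T$ has
infinite codimension.
\end{prop}

\begin{proof}
Suppose that the codimension is finite, take $C_0$ as in Lemma~\ref{sing}, and
fix $\ep>0$.

Assume first that (B) holds for $x$ and $u$. Let $\xi$ be given by
Lemma~\ref{dir} for the matrices $J_k(x)$, and put
\[
\beta_k:=|uM_k(x)|\,|J_k(x)^{-\top}\xi|^{-m}.
\]
Then $\beta_0=1$, and $\beta_k$ grows at most polynomially in $|k|$. So we can
take $N\ge1$ with
\[
e^{-\ep N}(\beta_{-N}+\beta_{N+1})\le\ep .
\]
Next define
\[
v_k:=\frac{J_k(x)^{-1}J_k(x)^{-\top}\xi}{|J_k(x)^{-\top}\xi|^2},\qquad
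w_k:=\frac{M_k(x)\,(uM_k(x))^*}{|uM_k(x)|^2}.
\]
These vectors satisfy $\langle\xi,v_k\rangle=1=uw_k$, and
\[
|J_k(x)v_k|=|J_k(x)^{-\top}\xi|^{-1},\qquad
|M_k(x)^{-1}w_k|=|uM_k(x)|^{-1}.
\]
By continuity, there is a neighborhood $W$ of $x$ such that, for $z\in W$ and
$|k|\le N+1$,
\begin{equation}\label{near}
|uM_k(z)|\,|J_k(z)v_k|^m\le2\beta_k,\qquad
|M_k(z)^{-1}w_k|\,|J_k(z)^{-\top}\xi|^m\le2/\beta_k .
\end{equation}
Since $x\in\Gamma$, the interior of $W$ contains a point of $G$ which is not
fixed by $\ph_{(2N)!}$. Hence there is a ball $V\subset W$, with
$\overline V\subset G$, such that the sets $\ph_k(V)$, $|k|\le N$, are
pairwise disjoint. We consider $\ell_t$ and $e_t$ for these $V$, $\xi$ and
$u$. Let $c_k:=e^{-\ep|k|}$ if $|k|\le N$, and $c_k:=0$ otherwise, and put
\[
\Lambda_t:=\sum_kc_kT^{*k}\ell_t,\qquad S:=\sum_kc_k\beta_k\ge1 .
\]
Notice that $\Lambda_t(f)\to0$ for every $f\in X$.

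\medskip
\textbf{Claim 1.} $\limsup\|(I-T^*)\Lambda_t\|\le2(e^\ep-1+\ep)S$.

We have $(I-T^*)\Lambda_t=\sum_{k=-N}^{N+1}(c_k-c_{k-1})T^{*k}\ell_t$. By
\eqref{up} with $v=v_k$ and by \eqref{near},
$\limsup\|T^{*k}\ell_t\|\le2\beta_k$. For $-N<k\le N$ we have
$|c_k-c_{k-1}|\le(e^\ep-1)c_k$. The two remaining terms contribute at most
$2e^{-\ep N}(\beta_{-N}+\beta_{N+1})\le2\ep S$.

\medskip
\textbf{Claim 2.} $\liminf\|\Lambda_t\|\ge S/2$.

Let $F_t:=\sum_{|j|\le N}\beta_jT^{-j}(e_tw_j)$. The $j$-th summand is
supported in $\ph_j(V)$, so the summands have disjoint supports. Thus
$[F_t]_m$ is the largest of their seminorms $[\,\cdot\,]_m$. By
Lemma~\ref{osc} and \eqref{near}, $\limsup\|F_t\|\le2$. If $j\ne k$ and
$|j|,|k|\le N$, then $T^{k-j}(e_tw_j)$ is supported in $\ph_{j-k}(V)$, which
does not meet $V$. Therefore
\[
\Lambda_t(F_t)=\sum_kc_k\beta_k\,\ell_t(e_tw_k)=S,
\]
and the claim follows.

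\medskip
The two claims and Lemma~\ref{sing} give $1\le4C_0(e^\ep-1+\ep)$, which is
false for small $\ep$.

Assume now that (P) holds at $x$. Put $p:=p(x)$, and take a unit row $u$ with
$uM_p(x)=u$. By Lemma~\ref{per} there is a ball $V$, with
$\overline V\subset G$, such that $V,\ph_1(V),\dots,\ph_{p-1}(V)$ are pairwise
disjoint, $\ph_p$ is the identity on $V$, and $|u(I-M_p)|\le\ep$ on $V$. Take
any unit vector $\xi$, and put $\Lambda_t:=\sum_{k=0}^{p-1}T^{*k}\ell_t$. Then
$\Lambda_t(e_tu^*)=1$ and $\limsup\|e_tu^*\|\le1$, so that
$\liminf\|\Lambda_t\|\ge1$. On the other hand,
\[
((I-T^*)\Lambda_t)(f)=\ell_t(f-T^pf),
\]
and $D^m(f-T^pf)=(I-M_p)D^mf-K_pf$ on $V$. As in the proof of
Lemma~\ref{osc}, the contribution of $K_pf$ tends to zero uniformly on the
unit ball. So $\limsup\|(I-T^*)\Lambda_t\|\le\ep$. We get $1\le C_0\ep$, which
is again false for small $\ep$.
\end{proof}

\section{Some results on right inverses}

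Here we show that there are no further obstructions.

\begin{lemma}\label{growth}
Suppose that Condition {\rm(B)} fails. Then for every $L>0$ there exists
$N\ge1$ such that
\[
\max\{b_N(x,u),b_{-N}(x,u)\}>L
\]
for every $x\in\Gamma$ and every unit row $u$.
\end{lemma}

\begin{proof}
The pairs $(x,u)$ in the statement form a compact set. So there exists $N_0$
such that each of them satisfies $b_k(x,u)>2$ for some $k$ with $|k|\le N_0$.
There is also $c>0$ such that $b_k\ge c$ everywhere whenever $|k|\le N_0$.

Fix $(x,u)$. Since $\Gamma$ is invariant, repeated use of \eqref{super} gives
integers $k_0=0,k_1,k_2,\dots$ with $|k_{j+1}-k_j|\le N_0$ and
$b_{k_j}(x,u)\ge2^j$. This sequence must be unbounded. Given $N$, let $j$ be
the first index with $|k_j|\ge N$. Then $j\ge N/N_0$, and $k_j$ is within
$N_0$ of $N$ or of $-N$. By \eqref{super} again, the maximum in the statement
is at least $c\,2^{N/N_0}$.
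\end{proof}

\begin{prop}\label{suf}
If Conditions {\rm(B)} and {\rm(P)} both fail, then there is a bounded linear
operator $R$ on $X$ such that $(I-T)R-I$ has finite rank.
\end{prop}

\begin{proof}
We identify scalar and matrix functions with the corresponding multiplication
operators. Take $N$ as in Lemma~\ref{growth} for $L=8$. By compactness, the
inequality in that lemma holds for all $x$ in an open set $O\supset\Gamma$.
Let $\chi$ be a smooth function with $0\le\chi\le1$, supported in $O$ and
equal to $1$ near $\Gamma$. If $\Gamma$ is empty, we take $\chi=0$. Put
\[
B_\pm(x):=\gamma(J_{\pm N}(x))^mM_{\pm N}(x)\qquad(x\in\oG).
\]

\medskip
\textbf{Claim 1.} \emph{There are smooth matrix functions $P_+$ and $P_-$ such
that $P_++P_-=\chi I$ and $\|B_\pm^{-1}P_\pm\|\le1/4$ on $\oG$.}

Let $H:=B_+B_+^*+B_-B_-^*$. For a unit row $u$ we have
$uHu^*=b_N^2+b_{-N}^2$, so $H\ge64I$ on $O$. The continuous functions
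$Q_\pm:=\chi B_\pm B_\pm^*H^{-1}$ add up to $\chi I$. For $w\in\C^d$,
\[
|B_\pm^*H^{-1}w|^2\le w^*H^{-1}w\le|w|^2/64
\]
on $O$, and therefore $\|B_\pm^{-1}Q_\pm\|\le1/8$ on $\oG$. We take for $P_+$
a polynomial matrix sufficiently close to $Q_+$ in the uniform norm, and put
$P_-:=\chi I-P_+$.

\medskip
\textbf{Claim 2.} \emph{There are bounded operators $R_0$ and $E$ such that
$(I-T)R_0=\chi-E$ and $I-E$ is Fredholm.}

Define
\[
R_0:=\sum_{k=0}^{N-1}T^kP_--\sum_{k=1}^NT^{-k}P_+,\qquad
E:=T^NP_-+T^{-N}P_+ .
\]
The identity follows by telescoping. By \eqref{top} and the Leibniz rule, the
$m$-th derivative of $T^{\mp N}(P_\pm f)$ at the point $\ph_{\pm N}(x)$ equals
\[
M_{\pm N}(x)^{-1}P_\pm(x)\,D^mf(x)\bigl(J_{\pm N}(x)^{-1}\,\cdot\,,\dots,
J_{\pm N}(x)^{-1}\,\cdot\,\bigr),
\]
up to an error of norm at most $C\|f\|'$. The displayed map has norm at most
$\|B_\pm(x)^{-1}P_\pm(x)\|\,[f]_m\le[f]_m/4$. Thus Theorem~\ref{hen} applies
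to $E$.

\medskip
\textbf{Claim 3.} \emph{There is a bounded operator $R_1$ such that
$(I-T)R_1=1-\chi$.}

The support of $1-\chi$ is a compact subset of $\Pi$. Since (P) fails, it is
covered by finitely many open sets $W_i$ on each of which, for some
$p_i\ge1$, the map $\ph_{p_i}$ is the identity and $I-M_{p_i}$ is invertible.
Write $1-\chi=\sum_i\chi_i$, with $\chi_i$ smooth and supported in $W_i$. On
functions supported in $W_i$, the operator $T^{p_i}$ is multiplication by
$M_{p_i}$. So we can take
\[
R_1:=\sum_i(I+T+\dots+T^{p_i-1})(I-M_{p_i})^{-1}\chi_i .
\]

\medskip
By Claims 2 and 3, $(I-T)(R_0+R_1)=I-E$. It only remains to multiply on the
right by an inverse of $I-E$ modulo operators of finite rank.
\end{proof}

\section{The spectrum and the limit sets of orbits}

We can now state our main result.

\begin{theorem}\label{main}
Let $Tf=M\cdot(f\circ\ph)$ act on $C^m(\oG,\C^d)$, and let $\lambda\ne0$. Then
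$\lambda\in\slf(T)$ if and only if one of the following holds:
\begin{enumerate}
\item there exist $x\in\Gamma$ and a nonzero row $u$ such that
\[
\sup_{k\in\Z}\,|\lambda|^{-k}\,|uM_k(x)|\,\gamma(D\ph_k(x))^m<\infty;
\]
\item there exists $x\in\Pi$ such that $\lambda^{p(x)}$ is an eigenvalue of
$M_{p(x)}(x)$.
\end{enumerate}
If neither holds, then $T-\lambda$ has a bounded linear right inverse modulo
operators of finite rank. In particular, $\slf(T)$ is rotation invariant
whenever the non-periodic points are dense.
\end{theorem}

\begin{proof}
Apply Propositions~\ref{nec} and~\ref{suf} to the weight $M/\lambda$. For the
last assertion, note that (1) depends only on $|\lambda|$.
\end{proof}

From now on we assume that $d=1$, and we write $b_k(x)$ for $b_k(x,1)$. Given
a nonempty compact set $K\subset\oG$ with $\ph(K)=K$, we define
\[
\rho_-(K):=\lim_{k\to\infty}\Bigl(\min_K|M_k|\,\gamma(J_k)^m\Bigr)^{1/k},
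\qquad
\rho_+(K):=\lim_{k\to\infty}\Bigl(\max_K|M_k|\,\|J_k\|^m\Bigr)^{1/k}.
\]
The limits exist by super- and submultiplicativity, and
\begin{equation}\label{rho}
\rho_-(K)=\sup_{k\ge1}\bigl(\min_Kb_k\bigr)^{1/k},\qquad
\rho_+(K)^{-1}=\sup_{k\ge1}\bigl(\min_Kb_{-k}\bigr)^{1/k}.
\end{equation}
Suppose for instance that $K$ is the orbit of a point $x$ of least period $p$,
and that $\nu_1,\dots,\nu_n$ are the eigenvalues of $J_p(x)$. Then the
spectral radius formula gives
\begin{equation}\label{orb}
\rho_-(K)^p=|M_p(x)|\min_i|\nu_i|^m,\qquad
\rho_+(K)^p=|M_p(x)|\max_i|\nu_i|^m .
\end{equation}
As usual, $\omega(x)$ and $\alpha(x)$ denote the sets of limit points of
$\ph_k(x)$ as $k\to+\infty$ and as $k\to-\infty$, respectively.

\begin{lemma}\label{trap}
Suppose that Condition {\rm(B)} fails. Then there exists $N\ge1$ such that the
sets
\[
O_\pm:=\{x\in\Gamma:b_{\pm N}(x)>2\},\qquad
C_\pm:=\{x\in\Gamma:b_{\pm N}(x)\ge2\}
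\]
satisfy $\Gamma=O_+\cup O_-$ and $\ph_{\pm N}(C_\pm)\subset O_\pm$.
\end{lemma}

\begin{proof}
Take $N$ as in Lemma~\ref{growth} for $L=2$. By \eqref{super},
$1\ge b_N(x)\,b_{-N}(\ph_N(x))$. So if $x\in C_+$, then $\ph_N(x)\notin O_-$,
and hence $\ph_N(x)\in O_+$. The other inclusion is symmetric.
\end{proof}

\begin{theorem}\label{ann}
Let $T$ act on $C^m(\oG)$. Then
\[
\slf(T)=\bigcup_{x\in\Gamma}\{\lambda:\rho_-(\omega(x))\le|\lambda|\le
\rho_+(\alpha(x))\}\ \cup\
\bigcup_{x\in\Pi}\{\lambda:\lambda^{p(x)}=M_{p(x)}(x)\}.
\]
If the non-periodic points are dense, then $\Gamma=\oG$ and the second union
is empty.
\end{theorem}

\begin{proof}
Neither side contains $0$. By Theorem~\ref{main} and scaling, we have to prove
that (B) holds if and only if $\rho_-(\omega(x))\le1\le\rho_+(\alpha(x))$ for
some $x\in\Gamma$.

If $\rho_-(\omega(x))>1$, then by \eqref{rho} there exist $k\ge1$ and
$\theta>1$ such that $b_k>\theta$ on a neighborhood of $\omega(x)$. The
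forward orbit of $x$ eventually stays in this neighborhood, so
$b_{jk}(x)\to\infty$ as $j\to\infty$, by \eqref{super}. In the same way, if
$\rho_+(\alpha(x))<1$, then $b_k(x)$ is unbounded for $k<0$. Consequently a
point as in (B) satisfies both inequalities.

Conversely, suppose that (B) fails, and let $x\in\Gamma$. We use the notation
of Lemma~\ref{trap}. If $x\in O_+$, then $b_N(\ph_{jN}(x))\ge2$ for every
$j\ge0$. The functions $b_l$, $|l|\le N$, have a common positive lower bound.
So \eqref{super} gives $c>0$ such that $b_k(\ph_i(x))\ge c\,2^{k/N}$ for all
$i,k\ge0$. Hence $b_k\ge c\,2^{k/N}$ on $\omega(x)$, and
$\rho_-(\omega(x))>1$. If $x\in O_-$, the symmetric argument gives
$\rho_+(\alpha(x))<1$.
\end{proof}

\noindent
\textbf{Remark.} Let $m=1$, and let the non-periodic points be dense. By
\cite[Theorems A and B]{K2}, the Fredholm spectrum of $T$ is the annulus
$\rho_-(\oG)\le|\lambda|\le\rho_+(\oG)$, and the upper semi-Fredholm spectrum
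is the rotation invariant set $\sigma_{ap}({\mathbf L})$. So
Theorem~\ref{ann} also determines the semi-Fredholm spectrum
$\slf(T)\cap\sigma_{ap}({\mathbf L})$, and all six essential spectra
considered in \cite{K2} are rotation invariant. The index of $T-\lambda$ is
$+\infty$ exactly at the points of that annulus which are not in $\slf(T)$.

\medskip

We next look at two opposite kinds of dynamics. The first corollary is
immediate from Theorem~\ref{ann}, and its radii are given by \eqref{orb}.

\begin{corollary}
Suppose that $\ph$ has two fixed points $r$ and $s$, and that
$\alpha(x)=\{r\}$ and $\omega(x)=\{s\}$ for every other point $x$. Put
$r_\pm:=\rho_\pm(\{r\})$ and $s_\pm:=\rho_\pm(\{s\})$. If $s_-\le r_+$, then
\[
\slf(T)=\{\min(r_-,s_-)\le|\lambda|\le\max(r_+,s_+)\}.
\]
Otherwise $\slf(T)$ is the union of the two disjoint annuli
$\{r_-\le|\lambda|\le r_+\}$ and $\{s_-\le|\lambda|\le s_+\}$.
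\end{corollary}

\begin{corollary}
Suppose that the non-periodic points are dense and that $\ph$ preserves a
finite Borel measure with support $\oG$. Then
$\slf(T)=\{\rho_-(\oG)\le|\lambda|\le\rho_+(\oG)\}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{ann}, $\slf(T)$ is contained in this annulus. For the
converse, by scaling we may suppose that $1\notin\slf(T)$, and we must show
that $1$ is outside the annulus. In Lemma~\ref{trap}, the sets
$\ph_N(C_+)\subset O_+\subset C_+$ have the same measure. So the open set
$O_+\setminus\ph_N(C_+)$ is empty, and $O_+$ is both open and closed. As $\oG$
is connected, $O_+=\oG$ or $O_-=\oG$. By \eqref{rho}, $\rho_-(\oG)>1$ or
$\rho_+(\oG)<1$.
\end{proof}

Finally we identify the finitely many conditions which define the range when
$\lambda\notin\slf(T)$. By the \emph{jet} of $f$ on a finite set we mean the
family of its derivatives of orders $0,\dots,m$ at the points of that set. If
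the set is a union of periodic orbits, then $T$ induces an operator on the
finite-dimensional space of these jets.

\begin{definition}
Let $x$ have least period $p$, and let $\nu_1,\dots,\nu_n$ be the eigenvalues
of $J_p(x)$. We say that the orbit of $x$ is \emph{resonant} for $\lambda$ if
\[
\lambda^p=M_p(x)\,\nu_1^{\tau_1}\cdots\nu_n^{\tau_n}
\]
for some nonnegative integers $\tau_i$ with $\tau_1+\dots+\tau_n\le m$. The
orbit is \emph{attracting} if all $|\nu_i|<1$, and \emph{repelling} if all
$|\nu_i|>1$.
\end{definition}

\begin{theorem}\label{range}
Let $T$ act on $C^m(\oG)$. Suppose that the non-periodic points are dense and
that $\lambda\notin\slf(T)$. Then only finitely many periodic orbits are
resonant for $\lambda$, and each of them is attracting or repelling. Given
$g\in C^m(\oG)$, the equation
\[
Tf-\lambda f=g
\]
has a solution in $C^m(\oG)$ if and only if it has a solution in the space of
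jets on the resonant orbits.
\end{theorem}

\begin{proof}
The case $\lambda=0$ is trivial, so we may assume that $\lambda=1$. Let
${\mathcal R}$ be the range of $I-T$. It has finite codimension, and is
therefore closed. We use the notation of Lemma~\ref{trap}, where now
$\Gamma=\oG$. Let $Y_\pm$ be the closed ideal of the algebra $X$ formed by the
functions supported in $C_\pm$.

\medskip
\textbf{Claim 1.} \emph{There are ideals $Y_\pm'$ of $X$ which are contained
in $Y_\pm\cap{\mathcal R}$ and have finite codimension in $Y_\pm$.}

We treat $Y_+$, the other case being symmetric. By Lemma~\ref{trap}, the
operator $E:=T^{-N}$ maps $Y_+$ into itself. Since $b_N\ge2$ on $C_+$, formula
\eqref{top} shows that Theorem~\ref{hen} applies to this restriction. So
$Y_+=Y_+'\oplus F$, where both summands are closed and invariant under $E$,
the spectral radius of $E$ on $Y_+'$ is less than $1$, $F$ is
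finite-dimensional, and all eigenvalues of $E$ on $F$ have modulus at least
$1$.

No nonzero element of $F$ has an orbit tending to zero, and all norms on $F$
are equivalent. Consequently
\[
Y_+'=\{f\in Y_+:\|E^jf\|_\infty\to0\text{ as }j\to\infty\}.
\]
As $\|E^j(hf)\|_\infty\le\|h\|_\infty\|E^jf\|_\infty$ for $h\in X$, this is an
ideal. Finally, $Y_+'=(I-T^{-N})Y_+'\subset{\mathcal R}$.

\medskip
Let $Z$ be the set of points each of whose neighborhoods contains the support
of a function which is not in ${\mathcal R}$.

\medskip
\textbf{Claim 2.} \emph{$Z$ is a finite union of periodic orbits.}

We use disjoint supports, as is customary for singularity sets in automatic
continuity (\cite{BC}). Given distinct points $y_1,\dots,y_q$ of $Z\cap O_+$,
take functions $g_1,\dots,g_q\notin{\mathcal R}$ with pairwise disjoint
supports contained in $O_+$. Suppose that $\sum a_ig_i\in Y_+'$. Multiplying
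by a smooth function equal to $1$ on the support of $g_i$ and to $0$ on the
other supports, we get $a_ig_i\in Y_+'\subset{\mathcal R}$, so $a_i=0$. Thus
$q$ is at most the codimension of $Y_+'$ in $Y_+$. The same applies to
$Z\cap O_-$, so $Z$ is finite. It is invariant because
$T{\mathcal R}={\mathcal R}$.

\medskip
\textbf{Claim 3.} \emph{If the jet of $g$ on $Z$ is zero, then
$g\in{\mathcal R}$.}

By a partition of unity, ${\mathcal R}$ contains every function which vanishes
near $Z$. If $y\in Z$, repeated use of \eqref{mv} gives
$|D^jg(z)|=o(|z-y|^{m-j})$ for $0\le j\le m$. Take
$\theta\in C_c^\infty(\R^n)$ equal to $1$ near the origin. By the Leibniz
rule, $\theta((\cdot-y)/\delta)\,g\to0$ in $X$ as $\delta\to0$. So $g$ is a
limit of functions vanishing near $Z$.

\medskip
\textbf{Claim 4.} \emph{$I-T$ is invertible on the jets on a periodic orbit if
and only if the orbit is not resonant.}

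Let $x$ have least period $p$. Since $T$ permutes cyclically the spaces of
jets at the $p$ points of the orbit, $I-T$ is invertible on their sum if and
only if $I-T^p$ is invertible on the jets at $x$. The filtration of these jets
by order of vanishing is invariant under $T^p$. On the $j$-th quotient, which
is the space of homogeneous polynomials of degree $j$, the operator $T^p$ acts
by $Q\mapsto M_p(x)\,Q\circ J_p(x)$. Its eigenvalues there are the numbers
$M_p(x)\nu_1^{\tau_1}\cdots\nu_n^{\tau_n}$ with $\tau_1+\dots+\tau_n=j$.

\medskip
Every jet on a finite set is the jet of a smooth function supported
arbitrarily near that set. So, by Claim 3, $g\in{\mathcal R}$ if and only if
the equation is solvable in the jets on $Z$. By Claim 4, the non-resonant
orbits in $Z$ impose no condition. A resonant orbit does impose a condition,
and so it lies in $Z$, again by Claim 3.

Finally, if a resonant orbit $K$ had $\min_i|\nu_i|\le1\le\max_i|\nu_i|$, then
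\[
\min_i|\nu_i|^m\le|\nu_1^{\tau_1}\cdots\nu_n^{\tau_n}|\le\max_i|\nu_i|^m .
\]
By \eqref{orb} we would have $\rho_-(K)\le1\le\rho_+(K)$, and
Theorem~\ref{ann} would give $1\in\slf(T)$.
\end{proof}

\begin{corollary}
Let $T$ act on $C^m(\oG)$, and suppose that the non-periodic points are dense.
Then $T-\lambda$ is surjective if and only if $\lambda$ lies in none of the
annuli of Theorem~\ref{ann} and no periodic orbit is resonant for $\lambda$.
In that case $T-\lambda$ has a bounded linear right inverse.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems~\ref{ann} and~\ref{range}, together
with Claim 4 above. For the second we may assume that $\lambda\ne0$.
Theorem~\ref{main} gives $(T-\lambda)R=I-F$ with $F$ of finite rank. By
surjectivity, $F=(T-\lambda)F'$ for a bounded operator $F'$ of finite rank,
and $R+F'$ is a right inverse.
\end{proof}

\medskip

We close with two questions which the arguments above do not answer.

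\medskip
\noindent
\textbf{Problem 1.} For which $\lambda$ does $T-\lambda$ have closed range in
$C^m(\oG)$ without being semi-Fredholm?

\noindent
\textbf{Problem 2.} Does Theorem~\ref{range} have an analogue for matrix
weights? Theorem~\ref{main} covers this case, but Lemma~\ref{trap} does not,
because at a single point some rows may grow forwards and others backwards.

\begin{thebibliography}{AM}

\bibitem[An]{An} A.\ B.\ Antonevich, \emph{Linear functional equations.
Operator approach}. Birkh\"auser, Basel, 1996.

\bibitem[AM]{AM} A.\ Antonevich and J.\ Makowska, \emph{On spectral properties
of weighted shift operators generated by mappings with saddle points}. Complex
Anal.\ Oper.\ Theory \textbf{2} (2008), 215--240.

\bibitem[BC]{BC} W.\ G.\ Bade and P.\ C.\ Curtis, Jr., \emph{Homomorphisms of
commutative Banach algebras}. Amer.\ J.\ Math.\ \textbf{82} (1960), 589--608.

\bibitem[CL]{CL} C.\ Chicone and Y.\ Latushkin, \emph{Evolution semigroups in
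dynamical systems and differential equations}. Math.\ Surveys Monogr.\ 70,
Amer.\ Math.\ Soc., Providence, 1999.

\bibitem[H]{H} H.\ Hennion, \emph{Sur un th\'eor\`eme spectral et son
application aux noyaux lipchitziens}. Proc.\ Amer.\ Math.\ Soc.\ \textbf{118}
(1993), 627--634.

\bibitem[K1]{K1} A.\ Kitover, \emph{Spectrum of weighted composition
operators. Part IV: Spectrum and essential spectra of weighted composition
operators in spaces of smooth functions on $[0,1]$}. arXiv:1606.05895 (2016).

\bibitem[K2]{K2} A.\ Kitover, \emph{The spectrum of weighted composition
operators in spaces of continuously differentiable functions}.
arXiv:2612.33546 (2026).

\bibitem[Mn]{Mn} R.\ Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and
hyperbolic manifolds}. Trans.\ Amer.\ Math.\ Soc.\ \textbf{229} (1977),
351--370.

\bibitem[Mt]{Mt} J.\ N.\ Mather, \emph{Characterization of Anosov
diffeomorphisms}. Indag.\ Math.\ \textbf{30} (1968), 479--483.

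\bibitem[Sh]{Sh} R.\ Shvydkoy, \emph{Cocycles and Ma\~ne sequences with an
application to ideal fluids}. arXiv:0704.2090.

\bibitem[V]{V} M.\ M.\ Vishik, \emph{Spectrum of small oscillations of an
ideal fluid and Lyapunov exponents}. J.\ Math.\ Pures Appl.\ \textbf{75}
(1996), 531--557.

\end{thebibliography}

\end{document}
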